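\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Problem}{Problem}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of stability estimates for determination of potential
from the impedance boundary map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isaev and Novikov proved that the impedance boundary map at fixed energy determines
a Schr\"odinger potential with logarithmic stability, in dimension $d\geq 3$ and in
dimension $d=2$. We obtain both theorems, with larger exponents, by one elementary
argument. We construct exponentially growing solutions whose amplitudes are close
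to $1$ in the algebra of Fourier transforms of finite measures, and we insert a single
pair of them into the Alessandrini identity. In the plane the quadratic part of the
phase stays fixed, and the method of stationary phase is not needed.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\geq2$, be a bounded domain with $C^2$ boundary and outward
normal $\nu$. This paper concerns the equation
\begin{equation}\label{eq}
 -\Delta\psi+v(x)\psi=E\psi,\qquad x\in D,
\end{equation}
where $E\in\R$ and the potential $v\in L^\infty(D)$ may be complex-valued.
Solutions are taken in $H^1(D)$, so that their normal derivatives lie in
$H^{-1/2}(\partial D)$. For $\alpha\in\R$ put
\begin{equation}\label{trace}
 [\psi]_\alpha=\cos\alpha\;\psi|_{\partial D}-\sin\alpha\;\partial_\nu\psi|_{\partial D},
\end{equation}
and suppose that
\begin{equation}\label{correct}
 \text{the only solution of \eqref{eq} with $[\psi]_\alpha=0$ is $\psi=0$.}
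\end{equation}
By the Fredholm alternative, \eqref{eq} then has exactly one solution with prescribed
$[\psi]_\alpha$, taken in $H^{1/2}(\partial D)$ if $\sin\alpha=0$ and in
$H^{-1/2}(\partial D)$ otherwise. On this space the \emph{impedance boundary map}
$\hat M_{\alpha,v}=\hat M_{\alpha,v}(E)$ is given by
\begin{equation}\label{defM}
 \hat M_{\alpha,v}[\psi]_\alpha=[\psi]_{\alpha-\pi/2}.
\end{equation}
For $\alpha=0$ it is the Dirichlet-to-Neumann map.

\begin{Problem}\label{Prob}
Recover $v$ from $\hat M_{\alpha,v}(E)$, known for one pair $E$, $\alpha$.
\end{Problem}

For $\alpha=0$ this is the Gel'fand--Calder\'on problem. Uniqueness goes back to
\cite{SU,N88} for $d\geq3$ and to \cite{B} for $d=2$. Logarithmic stability was proved
in \cite{A} for $d\geq3$ and in \cite{NS,S1} for $d=2$, and the logarithm cannot be
avoided \cite{M}. The stability estimates for arbitrary $\alpha$ are Theorems 2.1
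and 2.2 of Isaev and Novikov \cite{IN}.

The planar case is the harder one. The proofs in \cite{NS,S1,IN} use Bukhgeim's
solutions, whose phase is quadratic with a coefficient $\tau\to\infty$. Stationary
phase recovers the potential from a term of size $1/\tau$, so the other terms must
be estimated beyond that order. A simplified version of this scheme, which gives
$L^2$ stability for less regular potentials, is in \cite{BIY}. Recently uniqueness
was proved for planar potentials in $L^p$, $p>1$: in \cite{CW} by averaging over the
centre of the quadratic phase, and in \cite{F} by the $\bar\partial$-equation and
unique continuation.

Here we prove both theorems of \cite{IN} together. We measure the amplitudes of the
solutions in a norm which controls their action on the supremum of a Fourier
transform. The error is then at most half of the quantity being estimated, and no
asymptotics in $\tau$ are required. Besides the solvability statement above, the proof
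uses only Green's formula, elementary Fourier analysis, the Cauchy kernel and a
geometric series. The results are stated in Section 2, where we also list the ideas
taken from earlier work. Sections 3--7 contain the complete proof.

\section{Stability estimates}

For potentials $v_1$, $v_2$ satisfying \eqref{correct} we write
\begin{equation}\label{delta}
 \delta_\alpha=\|\hat M_{\alpha,v_1}(E)-\hat M_{\alpha,v_2}(E)\|_{L^\infty(\partial D)\to L^\infty(\partial D)}.
\end{equation}
We may suppose that $\delta_\alpha<\infty$, since for $\delta_\alpha^{-1}=0$ the
estimates below reduce to a priori bounds. Potentials supported in $D$ are extended
by zero to $\R^d$.

\subsection{Estimate for $d\geq2$ and potentials in $W^{m,1}$}

For an integer $m\geq0$ let $\|v\|_{m,1}=\max_{|J|\leq m}\|\partial^Jv\|_{L^1(\R^d)}$
be the norm of $W^{m,1}(\R^d)$.

\begin{Theorem}\label{T1}
Let $m>d\geq2$. For $j=1,2$ let $v_j\in W^{m,1}(\R^d)$ satisfy \eqref{correct},
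$\supp v_j\subset D$ and $\|v_j\|_{m,1}\leq N$. Then
\begin{equation}\label{est1}
 \|v_1-v_2\|_{L^\infty(D)}\leq C\left(\ln(3+\delta_\alpha^{-1})\right)^{-(m-d)},
 \qquad C=C(N,D,m,E).
\end{equation}
\end{Theorem}

\begin{Remark}
Theorem 2.1 of \cite{IN} is this estimate for $d\geq3$, with an exponent
$0<s\leq(m-d)/m$ in place of $m-d$. It follows from \eqref{est1} because the logarithm
exceeds $1$. The exponent $m-d$ was reached by $\bar\partial$-methods in \cite{N11} for
$d=3$, $E=0$; see also \cite[Remark 2.4]{IN}, and \cite{S2} for planar potentials of
conductivity type.
\end{Remark}

\subsection{Estimate for $d=2$ and potentials in $C^2$}

\begin{Theorem}\label{T2}
Let $d=2$. For $j=1,2$ let $v_j\in C^2(\bar D)$ satisfy \eqref{correct},
$\supp v_j\subset D$ and $\|v_j\|_{C^2(\bar D)}\leq N$. Then
\begin{equation}\label{est2}
 \|v_1-v_2\|_{L^\infty(D)}\leq C\left(\ln(3+\delta_\alpha^{-1})\right)^{-1},
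 \qquad C=C(N,D,E).
\end{equation}
\end{Theorem}

\begin{Remark}
Theorem 2.2 of \cite{IN} has the same hypotheses and the weaker bound
$C\ell^{-s}(\ln(3\ell))^2$, where $\ell=\ln(3+\delta_\alpha^{-1})$ and $0<s\leq3/4$.
\end{Remark}

Both theorems are proved in Section 5, using the lemmas of Sections 3 and 4.

\subsection{Concluding remarks}

\begin{Remark}
The constants do not depend on $\alpha\in\R$. One may therefore take the infimum over
all admissible $\alpha$, which gives Corollaries 2.1 and 2.2 of \cite{IN}. The proofs
also apply to complex $E$ and $\alpha$. The only change is that the constant in
\eqref{bound}, and hence those in \eqref{est1} and \eqref{est2}, then depends on
$|\cos\alpha|+|\sin\alpha|$.
\end{Remark}

\begin{Remark}
The following ingredients are not new. Testing an integral identity on the growing
solutions of \cite{Fa,SU} is Alessandrini's method \cite{A}, and identity
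\eqref{ident} is Theorem 3.1 of \cite{IN}. The shifted lattice of Section 6 is
H\"ahner's \cite{H}. Quadratic phases, and the inversion of $\partial$ and
$\bar\partial$ one after the other in Section 7, are Bukhgeim's \cite{B}. Estimates of
Faddeev functions on the Fourier side appear, for example, in \cite{N11}. For linear
phases, the remainder is treated as a small perturbation of the Fourier transform in
\cite{AS}, and it is absorbed into a supremum of Fourier coefficients in \cite{LST}.
\end{Remark}

\begin{Remark}
The main new point, as far as we know, is that Bukhgeim's solutions obey the bound of
Lemma \ref{LK} uniformly in the linear part of the phase. This makes absorption
possible in the plane with $\tau$ fixed. It replaces the stationary phase and remainder
estimates of \cite{NS,S1}, as well as the singular integral estimates of
\cite[Section 8]{IN}. For $d\geq3$ the saving over the combination of \cite{A} and
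\cite{H} is smaller. We sum H\"ahner's series absolutely rather than in $L^2$, so the
pointwise bounds required by \eqref{delta} need no elliptic regularity, and the
exponent $m-d$ needs no $\bar\partial$-equation.
\end{Remark}

\section{A basic property of the impedance boundary map}

\begin{Lemma}\label{LA}
Let $v_1,v_2\in L^\infty(D)$ satisfy \eqref{correct}, and let $\psi_j\in C^1(\bar D)$
solve \eqref{eq} with $v=v_j$. Then
\begin{equation}\label{bound}
 \Big|\int_D(v_1-v_2)\psi_1\psi_2\,dx\Big|
 \leq C(D)\,\delta_\alpha\,\|\psi_1\|_{C^1(\bar D)}\|\psi_2\|_{C^1(\bar D)}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{LA}]
Let $\psi$ solve \eqref{eq} with $v=v_1$ and $[\psi]_\alpha=[\psi_2]_\alpha$. Put
$h=\psi-\psi_2$ and $g=(\hat M_{\alpha,v_1}-\hat M_{\alpha,v_2})[\psi_2]_\alpha$. Then
$[h]_\alpha=0$ and $[h]_{\alpha-\pi/2}=g$, that is, $h=g\sin\alpha$ and
$\partial_\nu h=g\cos\alpha$ on $\partial D$. In $D$ we have
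$\psi_1\Delta h-h\Delta\psi_1=(v_1-v_2)\psi_1\psi_2$. Green's formula gives
\begin{equation}\label{ident}
 \int_D(v_1-v_2)\psi_1\psi_2\,dx
 =\int_{\partial D}(\psi_1\partial_\nu h-h\,\partial_\nu\psi_1)\,ds
 =\int_{\partial D}[\psi_1]_\alpha\,g\,ds.
\end{equation}
Since $\|g\|_{L^\infty(\partial D)}\leq\delta_\alpha\|[\psi_2]_\alpha\|_{L^\infty(\partial D)}$,
this implies \eqref{bound}.
\end{proof}

\section{Faddeev-type and Bukhgeim-type functions}

From now on the hypotheses of Theorem \ref{T1} or of Theorem \ref{T2} are in force, and
in the second case we put $m=2$. The letters $C$, $c_1$, $c_2$ denote positive constants
depending only on $N,D,m,E$, and $\|\cdot\|_r$ is the norm of $L^r(\R^d)$. Products of
vectors are bilinear, and
\[
 \hat f(\xi)=(2\pi)^{-d}\int_{\R^d}e^{-i\xi x}f(x)\,dx.
\]

Fix a ball $B=\{|x|<R\}\supset\bar D$ and a function $\theta\in C_0^\infty(B)$ equal to
$1$ on $D$. The functions $q_j=v_j-E\theta$ are supported in $B$ and satisfy
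\begin{equation}\label{q}
 |\hat q_j(\xi)|\leq C(1+|\xi|)^{-m},\qquad \|\hat q_j\|_1\leq C.
\end{equation}
The first bound holds because $\|q_j\|_{m,1}\leq C$, and it implies the second if $m>d$.
In the case of Theorem \ref{T2}, the Cauchy--Schwarz inequality and Plancherel's theorem
give $\|\hat q_j\|_1\leq C\|(1-\Delta)q_j\|_2\leq C$.

Let $\A$ be the space of functions $\mu(x)=\int e^{i\eta x}\,d\sigma(\eta)$, where
$\sigma$ is a finite complex measure on $\R^d$, with the norm
$\|\mu\|_\A=|\sigma|(\R^d)$. Products of functions correspond to convolutions of
measures, so $\A$ is a Banach algebra. Clearly $\|1\|_\A=1$ and
$\|\mu\|_\infty\leq\|\mu\|_\A$. For $f\in L^1(\R^d)$, Fubini's theorem gives
\begin{equation}\label{conv}
 \widehat{f\mu}=\hat f*\sigma,\qquad\text{and hence}\qquad
 \|\widehat{f\mu}\|_r\leq\|\hat f\|_r\,\|\mu\|_\A\quad\text{for }r=1,\infty.
\end{equation}

Given $\tau\geq1$ and $p\in\R^d$, we define two phases $\Phi_1$, $\Phi_2$ and a real
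function $\omega$. If $d\geq3$, we choose orthonormal vectors $a,b\in\R^d$ orthogonal to
$p$ and set
\begin{equation}\label{ph3}
 \Phi_j=k_jx,\qquad k_{1,2}=-\frac p2\pm(\tau a+i\rho b),\qquad
 \rho=\sqrt{\tau^2+|p|^2/4},\qquad\omega=0.
\end{equation}
Note that $k_j^2=0$. If $d=2$, we write $z=x_1+ix_2$ and set
\begin{equation}\label{ph2}
 \Phi_1=-\frac{i\tau}{4}z^2-\frac{p_1-ip_2}{2}\,z,\qquad
 \Phi_2=\overline{\Phi_1},\qquad\omega=\tau x_1x_2.
\end{equation}
In both cases $\omega$ does not depend on $p$, and
\begin{equation}\label{ph}
 \Delta e^{i\Phi_j}=0,\qquad\Phi_1+\Phi_2=\omega-px,\qquad
 |\Phi_j|+|\nabla\Phi_j|\leq C(\tau+|p|)\ \text{ in }B.
\end{equation}

\begin{Lemma}\label{LK}
For all $\tau\geq1$, $p\in\R^d$ and $j=1,2$ there is a linear operator
$K_j:\A\to\A\cap C^1(\R^d)$ such that, for every $\mu\in\A$,
\begin{gather}
 \Delta(e^{i\Phi_j}K_j\mu)=e^{i\Phi_j}q_j\mu\quad\text{in }\mathcal D'(B),\label{K1}\\
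 \|K_j\mu\|_\A\leq c_1\tau^{-1/2}\|\mu\|_\A,\qquad
 \|\nabla K_j\mu\|_\infty\leq c_1\|\mu\|_\A.\label{K2}
\end{gather}
\end{Lemma}

Lemma \ref{LK} is proved in Section 6 for $d\geq3$ and in Section 7 for $d=2$.

\begin{Lemma}\label{LS}
Let $\tau=\max(1,36c_1^2)$. For every $p\in\R^d$ there are solutions $\psi_j$ of
\eqref{eq} with $v=v_j$, $j=1,2$, and a function $\gamma\in\A$ such that
\begin{equation}\label{sol}
 \psi_1\psi_2=e^{i\omega-ipx}(1+\gamma),\qquad\|\gamma\|_\A\leq\tfrac12,\qquad
 \|\psi_j\|_{C^1(\bar D)}\leq Ce^{C|p|}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{LS}]
The norm of $K_j$ on $\A$ is at most $1/6$. Hence $\mu_j=\sum_{n\geq0}K_j^n1$ satisfies
$\mu_j=1+K_j\mu_j$ and $\|\mu_j-1\|_\A\leq1/5$. In particular $\mu_j\in C^1(\R^d)$ and
$\|\nabla\mu_j\|_\infty\leq2c_1$. Put $\psi_j=e^{i\Phi_j}\mu_j$ and
$\gamma=\mu_1\mu_2-1$. By \eqref{ph} and \eqref{K1} we have $\Delta\psi_j=q_j\psi_j$ in
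$B$, which in $D$ is equation \eqref{eq}. Finally,
$\|\gamma\|_\A\leq\frac15+\frac15+\frac1{25}<\frac12$, and the other two assertions in
\eqref{sol} follow from \eqref{ph}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Fix $\tau$ as in Lemma \ref{LS} and put
\[
 u=e^{i\omega}(v_1-v_2),\qquad\ell=\ln(3+\delta_\alpha^{-1}).
\]
Since $\omega$ is now a fixed real polynomial, $|u|=|v_1-v_2|$ and $\|u\|_{m,1}\leq C$.
Therefore
\begin{equation}\label{decay}
 |\hat u(\xi)|\leq C(1+|\xi|)^{-m},
\end{equation}
and the continuous function $|\hat u|$ attains its maximum $S$ at some point $p$. Take
the solutions of Lemma \ref{LS} for this $p$. Then
\[
 (2\pi)^{-d}\int_D(v_1-v_2)\psi_1\psi_2\,dx=\hat u(p)+\widehat{u\gamma}(p).
\]
The first term on the right has modulus $S$. By \eqref{conv}, the second has modulus at
most $S/2$. Thus Lemma \ref{LA} and \eqref{decay} give, respectively,
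\begin{equation}\label{two}
 S\leq Ce^{c_2|p|}\delta_\alpha\qquad\text{and}\qquad S\leq C(1+|p|)^{-m}.
\end{equation}
If $\delta_\alpha=0$, then $u=0$ and we are done. Otherwise \eqref{two} implies
\begin{equation}\label{S}
 S\leq C\ell^{-m}.
\end{equation}
Indeed, if $c_2|p|\geq\ell/2$, or if $\delta_\alpha\geq1$ (so that $\ell\leq\ln4$), this
follows from the second bound. In the remaining case
$\delta_\alpha e^\ell=3\delta_\alpha+1\leq4$, and the first bound gives
$S\leq Ce^{-\ell/2}\leq C\ell^{-m}$.

For Theorem \ref{T1}, Fourier inversion together with \eqref{decay} and \eqref{S} gives
\[
 \|u\|_\infty\leq\|\hat u\|_1\leq C\int_{\R^d}\min(\ell^{-m},|\xi|^{-m})\,d\xi
 \leq C\ell^{d-m}.
\]

For Theorem \ref{T2} we have $d=m=2$ and $\|\Delta u\|_\infty\leq C$. Let
$u_t(x)=\int e^{i\xi x-t|\xi|^2}\hat u(\xi)\,d\xi$ be the convolution of $u$ with the
heat kernel. Then $|u_t|\leq\pi S/t$ and
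$|\partial_tu_t|=|(\Delta u)_t|\leq\|\Delta u\|_\infty$. Taking $t=1/\ell$, we obtain
\[
 \|u\|_\infty\leq\pi S/t+t\|\Delta u\|_\infty\leq C\ell^{-1}.
\]
This proves \eqref{est1} and \eqref{est2}. \qed

\section{Proof of Lemma \ref{LK} for $d\geq3$}

In this section and the next, $\tau\geq1$ and $p$ are arbitrary and $f=q_j\mu$.

Write $k=k_j$, and rotate the coordinates so that $b=(1,0,\dots,0)$. This affects
neither $B$ nor \eqref{q}. The exponentials $e^{i\xi x}$ with
$\xi\in\Gamma=\frac\pi R(\mathbb Z^d+\frac12b)$ form an orthogonal basis of
$L^2((-R,R)^d)$. Since $f$ is supported in $B$, its coefficients in this basis are
$f_\xi=(\pi/R)^d\hat f(\xi)$. By \eqref{q}, \eqref{conv} and $m>d$,
\begin{equation}\label{coef}
 \sum_{\xi\in\Gamma}|f_\xi|
 \leq C\|\mu\|_\A\sup_{\eta\in\R^d}\sum_{\xi\in\Gamma}(1+|\xi-\eta|)^{-m}
 \leq C\|\mu\|_\A.
\end{equation}
For $\xi\in\Gamma$, the imaginary part of $\xi^2+2k\xi$ has modulus
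$2\rho|\xi_1|\geq\pi\rho/R$. Since $|\operatorname{Re}k|=\rho\geq\tau\geq1$, the real part
is at least $|\xi|(|\xi|-2\rho)\geq|\xi|$ when $|\xi|\geq3\rho$. Consequently
\begin{equation}\label{symb}
 \tau+|\xi|\leq C\,|\xi^2+2k\xi|,\qquad\xi\in\Gamma.
\end{equation}
Define
\[
 K_j\mu(x)=-\sum_{\xi\in\Gamma}\frac{f_\xi\,e^{i\xi x}}{\xi^2+2k\xi}.
\]
By \eqref{coef} and \eqref{symb}, this series and the series of gradients converge
absolutely and uniformly, and \eqref{K2} holds, even with $\tau^{-1}$ in place of
$\tau^{-1/2}$. Equation \eqref{K1} follows term by term from
$\Delta e^{i(k+\xi)x}=-(\xi^2+2k\xi)e^{i(k+\xi)x}$. \qed

\section{Proof of Lemma \ref{LK} for $d=2$}

Let $j=1$. Write $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$,
$\bar\partial=\frac12(\partial_{x_1}+i\partial_{x_2})$ and
$\varphi=\Phi_1+\Phi_2=\tau x_1x_2-px$. Since $\Delta=4\partial\bar\partial$ and
$\bar\partial\Phi_1=\partial\Phi_2=0$, we have
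$\Delta(e^{i\Phi_1}g)=e^{-i\Phi_2}\,\partial(e^{i\varphi}\,4\bar\partial g)$ for every
distribution $g$. So \eqref{K1} holds with $K_1\mu=g$ provided that
\begin{equation}\label{sys}
 \partial(e^{i\varphi}F)=e^{i\varphi}f\quad\text{and}\quad4\bar\partial g=F\qquad\text{in }B.
\end{equation}
We solve the first equation with the Cauchy kernel and the second with the Fourier
transform:
\begin{equation}\label{Fg}
 F(x)=\frac1\pi\int_{|y|<2R}\frac{e^{i\varphi(x-y)-i\varphi(x)}f(x-y)}{y_1-iy_2}\,dy,
 \qquad
 g(x)=\int_{\R^2}\frac{e^{i\xi x}\hat F(\xi)}{2i(\xi_1+i\xi_2)}\,d\xi.
\end{equation}
The function $F$ is continuous and has compact support. For $x\in B$ the restriction
$|y|<2R$ can be dropped, because $\supp f\subset B$. As $1/(\pi\bar z)$ is a fundamental
solution of $\partial$, the first equation in \eqref{sys} holds.

The phase $\varphi$ is real and quadratic, so that
\[
 \varphi(x-y)-\varphi(x)=\varphi(-y)-\tau y'x,\qquad y'=(y_2,y_1).
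\]
For fixed $y$, the numerator in the formula for $F$ is thus a translate of $f$
multiplied by a plane wave, and its Fourier transform has modulus
$|\hat f(\xi+\tau y')|$. Hence, whatever $p$ is,
\begin{equation}\label{key}
 |\hat F(\xi)|\leq\frac1\pi\int_{|y|<2R}\frac{|\hat f(\xi+\tau y')|}{|y|}\,dy
 \leq\frac1{\pi\tau}\int_{\R^2}\frac{|\hat f(\xi+\eta)|}{|\eta|}\,d\eta.
\end{equation}
We use twice the following inequality, obtained by splitting the integral at $|\eta|=r$:
\begin{equation}\label{split}
 \int_{\R^2}\frac{|h(\eta)|}{|\eta|}\,d\eta\leq2\pi r\|h\|_\infty+r^{-1}\|h\|_1,
 \qquad r>0.
\end{equation}
By \eqref{q} and \eqref{conv}, $\|\hat f\|_1+\|\hat f\|_\infty\leq C\|\mu\|_\A$.
Integrating the first inequality of \eqref{key} in $\xi$, and applying \eqref{split}
with $r=1$ to the last integral in \eqref{key}, we get
\[
 \|\hat F\|_1\leq C\|\mu\|_\A,\qquad\|\hat F\|_\infty\leq C\tau^{-1}\|\mu\|_\A.
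\]
Now \eqref{split} with $h=\hat F$ and $r=\tau^{1/2}$ shows that the integral defining $g$
converges absolutely and that
\[
 \|g\|_\A=\int_{\R^2}\frac{|\hat F(\xi)|}{2|\xi|}\,d\xi\leq C\tau^{-1/2}\|\mu\|_\A.
\]
Since $\hat F\in L^1(\R^2)$, we may differentiate under the integral sign. This gives
$g\in C^1(\R^2)$, $4\bar\partial g=F$ and
$\|\nabla g\|_\infty\leq\frac12\|\hat F\|_1\leq C\|\mu\|_\A$. Thus $K_1\mu=g$ satisfies
\eqref{K1} and \eqref{K2}.

For $j=2$, interchange $\partial$ and $\bar\partial$, and use the denominators
$y_1+iy_2$ and $2i(\xi_1-i\xi_2)$ in \eqref{Fg}. Their moduli are unchanged, and so are
all the estimates. \qed

\begin{thebibliography}{99}

\bibitem{AS} G.S. Alberti, M. Santacesaria, \emph{Calder\'on's inverse problem with a
finite number of measurements}, Forum Math. Sigma 7 (2019), e35.

\bibitem{A} G. Alessandrini, \emph{Stable determination of conductivity by boundary
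measurements}, Appl. Anal. 27 (1988), 153--172.

\bibitem{BIY} E. Bl{\aa}sten, O.Yu. Imanuvilov, M. Yamamoto, \emph{Stability and
uniqueness for a two-dimensional inverse boundary value problem for less regular
potentials}, Inverse Probl. Imaging 9 (2015); arXiv:1504.02207.

\bibitem{B} A.L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the
two-dimensional case}, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem{CW} C.I. C\^arstea, J.-N. Wang, \emph{Uniqueness for the inverse Schr\"odinger
problem in the plane with $L^p$ potentials, $p>1$}, arXiv:2609.28046.

\bibitem{Fa} L.D. Faddeev, \emph{Growing solutions of the Schr\"odinger equation},
Dokl. Akad. Nauk SSSR 165 (1965), 514--517.

\bibitem{F} A. Feizmohammadi, \emph{The planar Calder\'on problem for $L^p$ potentials},
arXiv:2609.28047.

\bibitem{H} P. H\"ahner, \emph{A periodic Faddeev-type solution operator},
J. Differential Equations 128 (1996), 300--308.

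\bibitem{IN} M.I. Isaev, R.G. Novikov, \emph{Stability estimates for determination of
potential from the impedance boundary map}, Algebra i Analiz 25 (2013); arXiv:1112.3728.

\bibitem{LST} T. Liimatainen, M. Salo, W. Trad, \emph{Improved stability of low Fourier
modes in inverse problems for potentials}, arXiv:2608.20673.

\bibitem{M} N. Mandache, \emph{Exponential instability in an inverse problem for the
Schr\"odinger equation}, Inverse Problems 17 (2001), 1435--1444.

\bibitem{N88} R.G. Novikov, \emph{Multidimensional inverse spectral problem for the
equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. 22 (1988), 263--272.

\bibitem{N11} R.G. Novikov, \emph{New global stability estimates for the
Gel'fand--Calderon inverse problem}, Inverse Problems 27 (2011), 015001; arXiv:1002.0153.

\bibitem{NS} R.G. Novikov, M. Santacesaria, \emph{A global stability estimate for the
Gel'fand--Calder\'on inverse problem in two dimensions}, J. Inverse Ill-Posed Probl. 18
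(2010); arXiv:1008.4888.

\bibitem{S1} M. Santacesaria, \emph{Global stability for the multi-channel
Gel'fand--Calder\'on inverse problem in two dimensions}, arXiv:1102.5175.

\bibitem{S2} M. Santacesaria, \emph{New global stability estimates for the Calder\'on
problem in two dimensions}, arXiv:1110.0335.

\bibitem{SU} J. Sylvester, G. Uhlmann, \emph{A global uniqueness theorem for an inverse
boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\end{thebibliography}

\end{document}
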